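# Finite generation of upper cluster algebras of rank 3

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which skew-symmetrizable upper cluster algebras of rank 3 are finitely generated, for arbitrary coefficients and over the integral group ring. When there is no acyclic seed, finite generation holds if and only if the Markov constant is positive or a certain monomial in the coefficients equals 1. In particular it always holds in the coefficient-free case. The proof uses linear systems on anticanonical rational surfaces and flops in mixed characteristic.

Berenstein, Fomin and Zelevinsky proved that a skew-symmetrizable cluster algebra of rank 3 is finitely generated exactly when it has an acyclic seed ([BFZ], Theorem 1.24). They went on to ask when an *upper* cluster algebra is finitely generated ([BFZ], Problem 1.27). We answer this question for the same class of algebras, over their ground ring $\mathbb{ZP}$. The answer depends on an integer $C$ computed from the exchange matrix and an element $q$ of the coefficient group.

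Without an acyclic seed, both kinds of behaviour were known to occur. Matherne and Muller [MM] found finite presentations in several cases, while Speyer [S] and Gross, Hacking and Keel [GHK] gave infinitely generated examples. Section 6 places these in our classification and gives the sources of our methods.

**Contents.** 1. Introduction. 2. Changing the ground ring. 3. The surface of a seed. 4. Proof of Theorem 1.1: the case $C\le0$. 5. Proof of Theorem 1.1: the case $C>0$. 6. Final remarks.

## 1 Introduction

We first state the results, then work through one quiver by hand. Subscripts $i$ are read modulo 3.

### 1.1 Main results and plan of the paper

Let $\mathbb P$ be a torsion-free abelian group. A seed of rank 3 consists of variables $x_1,x_2,x_3$, a skew-symmetrizable integer matrix $B=(b_{ij})$ and coefficients $p_i^\pm\in\mathbb P$. Its *upper cluster algebra* $\overline{\mathcal A}$ is the intersection of the Laurent polynomial rings over $\mathbb{ZP}$ of all the clusters in its mutation class. If some seed is acyclic, $\overline{\mathcal A}$ equals the cluster algebra and is finitely generated ([BFZ], Corollaries 1.19 and 1.21; see [Mu] for the removal of the coprimality assumption).

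Otherwise every seed is *cyclic*: after renumbering, $b_{12},b_{23},b_{31}>0$. Its exchange relations are
$$x_ix_i'=P_i=p_i^+x_{i-1}^{r_i}+p_i^-x_{i+1}^{s_i},\qquad r_i=b_{i-1,i},\quad s_i=-b_{i+1,i}.\tag{1.1}$$
Skew-symmetrizability gives $r_1r_2r_3=s_1s_2s_3$. Hence there are positive integer weights $w_i=\deg x_i$, with no common factor, for which each $P_i$ is homogeneous, of degree
$$d_i=r_iw_{i-1}=s_iw_{i+1}.$$
The $i$th column of $B$ is
$$b_i=d_i\Bigl(\frac{e_{i-1}}{w_{i-1}}-\frac{e_{i+1}}{w_{i+1}}\Bigr).\tag{1.2}$$
So the kernel of $B$ is spanned by the primitive positive integer vector $\kappa$ proportional to $(1/d_1,1/d_2,1/d_3)$. Set $y_i=p_i^+/p_i^-$, and define the *Markov constant* and the *period* by
$$C=\sum_{i<j}|b_{ij}b_{ji}|-b_{12}b_{23}b_{31},\qquad q=y_1^{\kappa_1}y_2^{\kappa_2}y_3^{\kappa_3}.$$
For a cyclic quiver with $a,b,c$ arrows, $C=a^2+b^2+c^2-abc$.

**Theorem 1.1** *Let $\overline{\mathcal A}$ be a skew-symmetrizable upper cluster algebra of rank 3 with no acyclic seed. Compute $C$ and $q$ from any seed.*

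1. *If $C>0$, then $\overline{\mathcal A}$ is finitely generated over $\mathbb{ZP}$.*
2. *If $C\le0$ and $q=1$, then $\overline{\mathcal A}$ is finitely generated over $\mathbb{ZP}$. It is the normalisation of $\mathbb{ZP}[x_1,x_2,x_3,f]$ for a single homogeneous Laurent polynomial $f$.*
3. *If $C\le0$ and $q\ne1$, then $\overline{\mathcal A}$ is not finitely generated over $\mathbb{ZP}$.*

The *upper bound* $U$ of a seed is the intersection of the four Laurent rings of its cluster and of the three adjacent clusters. A common factor of $P_1$ and $P_2$ involves only $x_3$, so it divides the coefficient $p_1^-$ and is a unit. Thus cyclic seeds are coprime, and in Theorem 1.1 we have $\overline{\mathcal A}=U$ by [BFZ], Corollary 1.7. From now on we work with $U$. It makes sense over any domain in which the $p_i^\pm$ are units, and our proof also gives the following.

**Theorem 1.2** *Let $k$ be a field of any characteristic, and take $p_i^\pm\in k^\times$ in (1.1). Then $U$ is finitely generated over $k$ if and only if $C>0$ or $q$ is a root of unity.*

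For coefficients of geometric type, $q=1$ says that $\kappa$ is in the kernel of the extended exchange matrix. Theorem 1.1 therefore has this consequence.

**Corollary 1.3** *A skew-symmetrizable upper cluster algebra of rank 3 and geometric type, with frozen variables inverted, fails to be finitely generated exactly when it has no acyclic seed, $C\le0$, and the extended exchange matrix has rank 3. Every coefficient-free one is finitely generated over $\mathbb Z$.*

Section 2 reduces the problem to a complete local ground ring. Section 3 expresses the graded pieces of $U$ as spaces of sections on the complement of an anticanonical cycle $D$ in a rational surface. There is a distinguished divisor $N$ orthogonal to all the components of $D$. The sign of $N^2$ is that of $-C$, and the restriction of $N$ to $D$ is governed by $q$. When $C\le0$, the issue is whether a multiple of $N$ is free (Section 4). When $C>0$, the elements of negative degree also have to be controlled, and we do this by flops (Section 5).

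### 1.2 A worked example

#### 1.2.1 The seed

Take the coefficient-free quiver with $b_{12}=b_{31}=4$ and $b_{23}=3$. Then
$$P_1=x_3^4+x_2^4,\qquad P_2=x_1^4+x_3^3,\qquad P_3=x_2^3+x_1^4.$$
Here $w=\kappa=(3,4,4)$, $d=(16,12,12)$ and $C=-7$. There is no acyclic seed, by [BBH].

#### 1.2.2 The extra function

If a polynomial $F$ lies in $(x_i,P_i)^{m_i}$ for each $i$, then $F/x_1^{m_1}x_2^{m_2}x_3^{m_3}\in U$. We look for an $F$ whose restriction to $x_i=0$ is exactly $P_i^{m_i}$. Its degree must then be $m_id_i$ for all three $i$, so the first possibility is degree 48, with $m=(3,4,4)$. Put $G=x_1^4+x_2^3+x_3^3$ and $p=x_2x_3$, and set
$$F=G^4-4p^3G^2+2p^6+3p^4(x_2^4+x_3^4).$$
Both $G$ and $p$ lie in $(x_2,P_2)$ and in $(x_3,P_3)$, so $F$ lies in the fourth powers of these ideals. On $x_1=0$ the first three terms add up to $x_2^{12}+x_3^{12}$, so that $F\equiv P_1^3 \bmod x_1^4$. Therefore
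$$f=\frac{F}{x_1^3x_2^4x_3^4}\in U,\qquad \deg f=7.$$

#### 1.2.3 Why one function is enough

The equations $x_i=P_i=0$ mark points on the toric boundary of $\mathbb P(3,4,4)$. After suitable blowups at these points, the curve $F=0$ is disjoint from the birational transform $D$ of the boundary. Suitable powers of $x_1,x_2,x_3,f$ are sections of one line bundle. The first three have no common zero outside $D$, and the last has no zero on $D$. They define a morphism, and Section 4 deduces that $U$ is finite over $\mathbb Z[x_1,x_2,x_3,f]$.

#### 1.2.4 Putting in coefficients

With coefficients present, requiring $F|_{x_i=0}$ to be proportional to $P_i^{m_i}$ prescribes the ratio of the coefficients of $F$ at two corners of its Newton triangle. The three ratios multiply to 1, which forces $y_1^3y_2^4y_3^4=1$. This is the condition $q=1$.

For general $B$ we have no formula for $F$. A vanishing theorem shows that this corner condition is the only obstruction to its existence.

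## 2 Changing the ground ring

### 2.1 Divisibility conditions

Let $\Lambda$ be the ground ring. Substituting $x_i=P_i/x_i'$ shows that a Laurent polynomial in $x_1,x_2,x_3$ belongs to $U$ if and only if
$$\text{its coefficient of }x_i^{-m}\text{ is divisible by }P_i^m\text{ in }\Lambda[x_{i-1}^{\pm1},x_{i+1}^{\pm1}]\tag{2.1}$$
for all $i$ and all $m>0$. So $U$ is the kernel of a $\Lambda$-linear map, and its formation commutes with flat extension of $\Lambda$. Finite generation is preserved by such an extension, and descends along a faithfully flat one. If $\Lambda$ is normal, then so is $U$, being an intersection of normal domains.

The weights $w_i$ give a grading $U=\bigoplus_{j\in\mathbb Z}U_j$. We often use the fact that a graded domain over a Noetherian ring is finitely generated if and only if its $e$th Veronese subring is. In one direction this is the Artin–Tate lemma. In the other, if $u\ne0$ has degree $a$, multiplication by $u^{e-1}$ embeds the sum of the pieces of degree $\equiv a \bmod e$ as an ideal of the Veronese subring.

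### 2.2 Passing to a local base

**Lemma 2.1** *Let $\Lambda$ be a normal domain of finite type over $\mathbb Z$. If $U\otimes\Lambda_{\mathfrak p}$ is finitely generated over $\Lambda_{\mathfrak p}$ for every maximal ideal $\mathfrak p$, then $U$ is finitely generated over $\Lambda$.*

**Proof** Fix $\mathfrak p$. Choose a finitely generated subalgebra $R\subset U$ containing the $x_i$, with $R_{\mathfrak p}=U_{\mathfrak p}$. Its normalisation is finite over it and lies in $U$, so we may take $R$ to be normal. Then $R$ is the intersection of $\Lambda[x_1^{\pm1},x_2^{\pm1},x_3^{\pm1}]$ with the local rings $R_Q$ at the finitely many height one primes $Q$ containing $x_1x_2x_3$.

If $Q\cap\Lambda\subset\mathfrak p$, then $U\subset R_{\mathfrak p}\subset R_Q$. Choose $a\in\Lambda\setminus\mathfrak p$ lying in all the other $Q$. Then $U[1/a]=R[1/a]$. Finitely many such elements $a$ generate the unit ideal, and the corresponding subalgebras $R$ together generate $U$. Q.E.D.

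Let $g_i$ be the highest common factor of the entries of $b_i$, and let $g=g_1g_2g_3$. To prove parts 1 and 2 of Theorem 1.1, we first replace $\mathbb P$ by the finitely generated subgroup $\mathbb P_0$ spanned by the $p_i^\pm$. We then pass to the finite free extension $\mathbb Z[\zeta][\mathbb P_0^{1/g}]$, where $\zeta$ is a primitive $2g$th root of unity. This ring is regular. Finally, by Lemma 2.1 and faithful flatness, we may pass to its completed strict henselisation at a maximal ideal.

For part 3 we extend scalars to an algebraic closure of the fraction field of $\mathbb{ZP}$. As $\mathbb P$ is torsion-free, an element $q\neq1$ is not a root of unity there. For Theorem 1.2 we pass to an algebraic closure of $k$.

In every case we arrive at the following situation.

**Assumption 2.2** *The ground ring is a complete regular local ring $O$, possibly a field, with algebraically closed residue field $k$. Each polynomial $1+y_iz^{g_i}$ splits into linear factors over $O$.*

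## 3 The surface of a seed

### 3.1 Blowing up a toric surface

Let $\mathbb M\subset\mathbb Z^3$ be the rank 2 lattice of Laurent monomials of degree 0. The exponent of $x_i$ is a linear form on $\mathbb M$. Write it as $h_i\rho_i$, with $\rho_i$ primitive and $h_i>0$. Since $\sum w_ih_i\rho_i=0$, the three rays $\rho_i$ span a complete fan. Choose a nonsingular subdivision, and let $\overline Y$ be the corresponding toric surface over $O$. Write $\overline D$ for its boundary and $\overline D_i$ for the component of $\rho_i$.

Put $n=w_1w_2w_3$. The triangle with vertices $x_i^{n/w_i}$ defines a line bundle $\overline H$ on $\overline Y$, generated by these three monomials. The sections of $j\overline H$ over the torus are the Laurent polynomials of degree $jn$.

The toric chart of the ray $\rho_i$ is $\operatorname{Spec}O[z^{\pm1},t]$, where $z=x^{b_i/g_i}$ and $t$ is a monomial with $\rho_i(t)=1$. On it, $P_i$ is a unit times $1+y_iz^{g_i}$. Write
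$$\varphi_i=(1+y_iz^{g_i})^{h_i}=\text{unit}\cdot\prod_{l=1}^{g_ih_i}(z-\alpha_l).$$
For each $i$, and for $l=1,2,\dots$ in turn, blow up the section $z=\alpha_l$ of the birational transform of $\overline D_i$. Call the result $\pi\colon Y\to\overline Y$. Let $D$ and $D_i$ be the birational transforms of $\overline D$ and $\overline D_i$, and set
$$V=Y\setminus D,\qquad H=\pi^*\overline H,\qquad \pi^*\overline D_i=D_i+E_i.$$
Then $Y$ is smooth and projective over $O$, and $D\cong\overline D$. On each fibre, $D$ is an anticanonical cycle of smooth rational curves. The divisor $E_i$ cuts out $\varphi_i=0$ on $D_i$ and misses the other components. We write $S$ for the closed fibre of $Y$. Intersection numbers of divisors on $Y$ can be computed on any fibre.

**Lemma 3.1** $U_{jn}=H^0(V,jH)$ *for every $j\in\mathbb Z$.*

**Proof** The scheme $V$ is covered by its parts over the three toric charts above. Fix $i$, and trivialise $H$ by a power of $x_{i+1}$. Put $t_0=t$ and $t_l=t_{l-1}/(z-\alpha_l)$. The $l$th blowup has charts $O[z^{\pm1},t_l]$ and $O[z^{\pm1},t_{l-1},t_l^{-1}]$. The transform of $\overline D_i$ is $t_l=0$ in the first chart, and misses the second.

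So our part of $V$ is covered by the charts of the second kind. The intersection of their coordinate rings is $O[z^{\pm1},t,\varphi_i/t]$, as one sees by comparing the coefficients of each power of $t$. The exponent of $x_i$ in $t$ is $h_i$, so membership of this ring is condition (2.1). Q.E.D.

### 3.2 The divisor $N$ and the Markov constant

Set $\theta=1-\sum w_i/d_i$. We have $d_1d_2=|b_{12}b_{21}|w_1w_2$ and $d_1d_2d_3=r_1r_2r_3\,n$. Hence $w_3/d_3=|b_{12}b_{21}|/r_1r_2r_3$, and similarly for the other two terms. Therefore
$$\theta=-\frac{C}{r_1r_2r_3}.\tag{3.1}$$

Viewing $x_i^{n/w_i}$ as a section of $\overline H$, define
$$\overline\Delta=\sum_i\frac{w_i}{nd_i}\operatorname{div}\bigl(x_i^{n/w_i}\bigr).$$
This $\mathbb Q$-divisor has support $\overline D$, and its coefficient along $\overline D_i$ is $1/h_id_i$. Let $\Delta$ be its birational transform on $Y$, and put
$$\eta=\frac Hn,\qquad N=\theta\eta+\Delta.$$

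**Lemma 3.2** *$N$ has degree 0 on every component of $D$, and $N^2=\theta\eta^2$ with $\eta^2>0$. If $\theta\ge0$, then $N$ is nef on every fibre.*

**Proof** We have $\pi^*\overline\Delta\sim_{\mathbb Q}(1-\theta)\eta$, so
$$N\sim_{\mathbb Q}\eta-\sum_i\frac{E_i}{h_id_i}.$$
By (1.2), the $i$th side of the triangle of $\overline H$ has lattice length $ng_i/d_i$. Thus $\eta D_i=g_i/d_i$. Since $E_iD_i=g_ih_i$, we get $ND_i=0$. On the other components of $D$, both $\eta$ and the $E_i$ have degree 0.

It follows that $N^2=\theta N\eta=\theta\eta^2$. If $\theta\ge0$, then $N$ is the sum of a nef divisor and an effective divisor supported on $D$. So it is also nonnegative on every curve not contained in $D$. Q.E.D.

Call a rational number $\lambda>0$ *admissible* if $\lambda\Delta$ is integral and $\theta\lambda\in n\mathbb Z$. Then
$$M_\lambda=\frac{\theta\lambda}{n}H+\lambda\Delta$$
is a line bundle representing $\lambda N$. The numbers $c_i=\lambda/h_id_i$ are integers, so
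$$q_\lambda=\prod_i y_i^{\lambda/d_i}$$
is a positive power of $q$.

**Lemma 3.3** *The bundle $M_\lambda|_D$ is trivial if and only if $q_\lambda=1$. If $O$ is a field and $q_\lambda\ne1$, it has no nonzero section.*

**Proof** We have $M_\lambda=\pi^*\overline M-\sum c_iE_i$. Here $\overline M$ is the nef toric line bundle whose polygon is the triangle
$$\Bigl\{m\in\mathbb R^3 \Bigm| \textstyle\sum w_im_i=\theta\lambda,\quad m_i\ge-\lambda/d_i\Bigr\}.\tag{3.2}$$
Its $i$th side has lattice length $\lambda g_i/d_i=\deg\varphi_i^{c_i}$. So on $D_i$, the bundle $M_\lambda$ is trivialised by a monomial times $\varphi_i^{c_i}=(1+y_ix^{b_i})^{\lambda/d_i}$. On any other component of $D$ it is trivialised by a vertex monomial.

The two end coefficients on the $i$th side have ratio $y_i^{\lambda/d_i}$. By (1.2), the vectors $b_i$ all point the same way around the triangle. So the trivialisations glue around the cycle with total factor $q_\lambda^{\pm1}$. Q.E.D.

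### 3.3 Two facts about linear systems

Harbourne ([Ha], Theorem III.1(a)) proves the following over an algebraically closed field of any characteristic: on a smooth rational surface with an effective anticanonical divisor, a nef divisor $M$ with $-KM\ge2$ is free and has $H^1(M)=0$. Together with cohomology and base change, this gives:

**Lemma 3.4** *Let $M$ be a line bundle on $Y$ that is nef on $S$, with $MD\ge2$. Then $H^0(Y,M)$ is a free $O$-module with reduction $H^0(S,M)$, and $M$ is generated by global sections.*

This does not apply to $M_\lambda$, for which we use connectedness instead. An effective divisor $Z$ on $S$ is *1-connected* if $Z_1Z_2>0$ whenever $Z=Z_1+Z_2$ with $Z_1,Z_2>0$.

**Lemma 3.5**

(a) *Let $Z$ be 1-connected, and let $\mathcal N$ be a line bundle on $Z$ of degree 0 on each component. Then every nonzero section of $\mathcal N$ is nowhere zero. In particular, $h^0(\mathcal O_Z)=1$.*

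(b) *Let $M$ be a line bundle on $Y$ with $M|_S=\mathcal O_S(Z)$, where $Z>0$ and $h^0(\mathcal O_Z)=1$. Then $H^0(Y,M)\to H^0(D,M)$ is onto.*

**Proof** (a) Given a section $\sigma\ne0$, let $Z_1<Z$ be a maximal subdivisor on which it vanishes, and put $Z_2=Z-Z_1$. Then $\sigma$ gives a section of $\mathcal N(-Z_1)|_{Z_2}$. By maximality this does not vanish identically on any component of $Z_2$. So $-Z_1Z_2\ge0$, and hence $Z_1=0$. As the degrees are 0, $\sigma$ has no zeros at all.

(b) Since $H^1(\mathcal O_S)=0$, the assumption gives $H^1(S,-Z)=0$. By Serre duality and $K_S=-D$, this means $H^1(S,M-D)=0$. Hence $H^1(Y,M-D)=0$. Q.E.D.

We also use a standard consequence of the finiteness of proper direct images. Suppose that $W$ is proper over a Noetherian ring $R$, and that a line bundle $L$ on $W$ is generated by sections $\sigma_0,\dots,\sigma_m$. Then
$$\bigoplus_{j\ge0}H^0(W,jL)\quad\text{is a finite module over } R[\sigma_0,\dots,\sigma_m].\tag{3.3}$$

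## 4 Proof of Theorem 1.1: the case $C\le0$

By (3.1) we have $\theta\ge0$. After the reductions of Section 2, there are two situations to consider.

- **Torsion period:** either $q=1$, or $O$ is a field and $q$ is a root of unity.
- **Nontorsion period:** $O=k$ is a field and $q$ is not a root of unity.

We prove that $U$ is finitely generated in the first situation and not in the second.

### 4.1 The case $C<0$

Take an admissible $\lambda$, and put $M=M_\lambda$ and $\nu=\theta\lambda$. By Lemma 3.2, $M$ is nef and big. By the Hodge index theorem, the intersection form on the components of $D$ is negative definite.

**Step 1.** *$U_{j\nu}=H^0(Y,jM)$ for all $j\in\mathbb Z$. In particular, $U$ has no nonzero elements of negative degree.*

By Lemma 3.1, a nonzero element of $U_{j\nu}$ is a rational section of $jM$ whose divisor of poles $Z$ is supported on $D$. On the generic fibre, $jM+Z$ is linearly equivalent to an effective divisor with no component in common with $Z$. Thus $Z^2=(jM+Z)Z\ge0$, so $Z=0$.

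**Step 2.** *If the period is torsion, $U$ is finitely generated.*

Choose $\lambda$ with $q_\lambda=1$. By construction, $M|_S$ has an effective divisor $Z$. We claim that $Z$ is 1-connected. Suppose that $Z=Z_1+Z_2$ with $Z_1,Z_2>0$ and $Z_1Z_2\le0$. Nefness gives $Z_1^2,Z_2^2\ge-Z_1Z_2$, so the form on the span of $Z_1,Z_2$ is positive semidefinite. By the Hodge index theorem, both are then numerically positive multiples of $Z$. This gives $Z_1Z_2>0$, a contradiction.

By Lemmas 3.3 and 3.5, $M$ has a section $f$ with no zero on $D$. The sections $x_i^{\nu/w_i}$ have no common zero on $V$. By (3.3) and Step 1, the $\nu$th Veronese subring of $U$ is finite over the subring generated by these four sections. Hence $U$ is finite over $O[x_1,x_2,x_3,f]$.

**Step 3.** *If the period is nontorsion, $U$ is not finitely generated.*

Suppose that it is. After enlarging $\lambda$, the ring $\bigoplus H^0(S,jM)$ is generated in degree 1. Every section of $M$ vanishes on $D$ by Lemma 3.3. So every section of $jM$ vanishes to order at least $j$ along $D_1$.

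Choose an ample divisor $G$ with $GD\ge2$. Since $M$ is big, $j_0M\sim G+G'$ for some $j_0$ and some effective $G'$. By Lemma 3.4, $G+(j-j_0)M$ is free for all $j\ge j_0$. So $jM$ has a section whose order along $D_1$ is the multiplicity of $D_1$ in $G'$. For large $j$ this is a contradiction.

### 4.2 The case $C=0$

Now $N=\Delta$. Let $\lambda$ be the least admissible number. Then $M=\lambda\Delta$ is a nef effective divisor with support $D$, whose coefficients have no common factor. It has degree 0 on each component of the connected curve $D$. By Zariski's lemma, a divisor $Z$ supported on $D$ has $Z^2\le0$, with equality only if $Z$ is a multiple of $M$.

If $M=Z_1+Z_2$ with $Z_1,Z_2>0$, it follows that $Z_1Z_2=-Z_1^2>0$. Thus $M$ is 1-connected on $S$. Also $(mM-jH)M=-jHM<0$ for $j>0$, so $U$ again has no nonzero elements of negative degree.

**Torsion period.** Let $e$ be the order of $q_\lambda$. Either $e=1$ or $O$ is a field, so $e$ is also the order of $q_\lambda$ in $k$. On $S$, filter $\mathcal O_{eM}$ with quotients $\mathcal O_M(-jM)$ for $0\le j<e$. For $j\ne0$ these are nontrivial by Lemma 3.3, so they have no sections by Lemma 3.5(a). Hence $h^0(\mathcal O_{eM})=1$.

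By Lemmas 3.3 and 3.5(b), $eM$ has a section $f$ with no zero on $D$. As a rational function, $f$ defines a morphism $Y\to\mathbb P^1_O$, and $V$ is the inverse image of the affine line. So $V$ is proper over $O[f]$. Applying (3.3) to $H$ shows that $U$ is finite over $O[x_1,x_2,x_3,f]$.

**Nontorsion period.** Suppose that $U_0$ contains a nonconstant function, with poles $Z$ and zeros $Z'$. Then $Z^2=ZZ'\ge0$. So $Z=jM$ for some $j>0$, and $Z'$ is disjoint from $D$. This trivialises $jM|_D$, contrary to Lemma 3.3. Therefore $U_0=k$.

On the other hand, $M^2=K_SM=0$ and $h^2(H+mM)=h^0(-D-H-mM)=0$. Riemann–Roch gives
$$\dim U_n\ \ge\ h^0(H+mM)\ \ge\ \chi(H)+mHM\qquad\text{for all }m\ge0.$$
So $U_n$ is infinite dimensional, and $U$ is not finitely generated.

### 4.3 Choosing $f$ over $\mathbb{ZP}$

It remains to prove the last sentence of part 2. Let $q=1$, and fix an admissible integer $\lambda$ divisible by $n$. Over $\mathbb{ZP}_0$, let $\mathcal F$ be the module of elements of $U$ supported on the triangle (3.2). Let $\varepsilon\colon\mathcal F\to\mathbb{ZP}_0$ take the coefficient at one vertex.

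Over each of the local rings $O$ of 2.2, we have $\mathcal F\otimes O=H^0(Y,M_\lambda)$. A section has no zero on $D$ exactly when $\varepsilon$ takes it to a unit. We found such a section in 4.1 when $C<0$; when $C=0$, a power of the function found in 4.2 is one. Thus $\varepsilon$ becomes onto over every $O$, and so it is onto.

Choose $f\in\mathcal F$ with $\varepsilon(f)=1$. The arguments above show that $U\otimes O$ is finite over $O[x_1,x_2,x_3,f]$ for every $O$. By faithfully flat descent, $U$ is integral over $\mathbb{ZP}_0[x_1,x_2,x_3,f]$. The same then holds over $\mathbb{ZP}$. As $U$ is normal and has the same fraction field, it is the normalisation.

This proves parts 2 and 3 of Theorem 1.1, and Theorem 1.2 for $C\le0$. Q.E.D.

## 5 Proof of Theorem 1.1: the case $C>0$

### 5.1 Structure of the proof

Now $\theta<0$. By Lemma 3.2, $\Delta=N-\theta\eta$ has positive degree on $D_1,D_2,D_3$, and degree 0 on the other components of $D$. These other components are orthogonal to $\eta$, so their intersection form is negative definite. A small change in their coefficients therefore makes $\Delta$ positive on them too. Clearing denominators gives an effective divisor $A$ with support $D$ that has positive degree on every component of $D$.

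By Lemma 3.1, it is enough to apply the following result to $L=H$ and to $L=-H$.

**Proposition 5.1** *Let $O$ be a complete regular local ring with algebraically closed residue field. Let $Y$ be smooth and projective over $O$, with closed fibre a rational surface $S$. Let $D$ and $A$ be relative effective divisors with the same support. Assume that $D|_S$ is anticanonical, and that $A$ has positive degree on each component of $D|_S$. Put $V=Y\setminus D$. Then for every line bundle $L$ on $Y$, the $O$-algebra*
$$R(V,L)=\bigoplus_{j\ge0}H^0(V,jL)$$
*is finitely generated.*

Lemma 3.4 holds in this generality. The divisor $A$ is nef and big. A curve $\Gamma\subset S$ with $A\Gamma=0$ is disjoint from $D$, so $K_S\Gamma=0$. It has $\Gamma^2<0$ by the Hodge index theorem, and hence is a smooth rational $-2$-curve. We call these curves *roots*. Their intersection form is negative definite, so there are finitely many of them, and their reflections generate a finite group.

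We first settle the case in which $L$ is nonnegative on all the roots. We then reduce to that case by flops, each of which acts on $L|_S$ as a reflection.

### 5.2 Proof of Proposition 5.1

**Step 1.** *The proposition holds if $L\Gamma\ge0$ for every root $\Gamma$.*

By Lemma 3.4, $2A$ defines a morphism $Y\to\mathbb P^r_O$, and $V$ is the inverse image of the complement of a hyperplane. So $V$ is proper over a polynomial ring over $O$.

For large $m$, the divisor $L+mA$ is effective on $S$, so it is negative on only finitely many curves. None of these is a root, so $A$ is positive on all of them. Increasing $m$ makes $L+mA$ nef, with $(L+mA)D\ge2$. It is then globally generated by Lemma 3.4. It restricts to $L$ on $V$, so (3.3) applies.

**Step 2.** *We may assume that $L$ is nonnegative on every curve of the generic fibre on which $A$ has degree 0.*

Let $Z_1,\dots,Z_m$ be these curves. Their intersection form is negative definite. They lie in $V$, because $A$ is ample on $D$. Consider the vectors $c\in\mathbb R_{\ge0}^m$ such that $L-\sum c_lZ_l$ is nonnegative on every $Z_l$. They form a nonempty rational polyhedron that is closed under coordinatewise minimum. So there is a least such vector $c$, and it is rational.

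The vanishing orders along the $Z_l$ of a nonzero section of $jL$ over $V$, divided by $j$, give a point of this polyhedron. So the section vanishes to order at least $jc_l$ along $Z_l$. Let $e$ be a common denominator of the $c_l$, and let $\overline Z_l$ be the closure of $Z_l$ in the regular scheme $Y$. Replacing $L$ by $eL-\sum ec_l\overline Z_l$ replaces $R(V,L)$ by its $e$th Veronese subring.

**Step 3.** *A root $\Gamma$ with $L\Gamma<0$ has a small contraction.*

Take an ample divisor $G$ on $S$, and set $M=2G+(G\Gamma)\Gamma$. This is nef and big, has $MD\ge2$, and has degree 0 only on $\Gamma$. It lifts to $Y$, since $H^2(\mathcal O_S)=0$ and $O$ is complete. By Lemma 3.4 we obtain a birational morphism
$$\gamma\colon Y\to X=\operatorname{Proj}\bigoplus_{j\ge0}H^0(Y,jM).$$
Here $X$ is normal and flat over $O$, and its closed fibre is $S$ with $\Gamma$ contracted to an ordinary double point $Q$.

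Suppose that $\gamma$ contracts a curve of the generic fibre. By semicontinuity its class is effective on $S$, and so it is a positive multiple of $\Gamma$. The curve then has $A$-degree 0 and negative $L$-degree, contrary to Step 2. So the exceptional locus misses the generic fibre. It contains no whole fibre of $Y\to\operatorname{Spec}O$, since $M^2>0$. Hence it has codimension at least 2. It meets $S$ only in $\Gamma$, so by properness it is disjoint from $D$.

**Step 4.** *The flop of $\Gamma$ exists and is smooth over $O$.*

Since $\gamma$ is small, the sheaves $\gamma_*(jL)$ are reflexive for all $j\in\mathbb Z$. Put
$$\mathcal R^\pm=\bigoplus_{j\ge0}\gamma_*(\pm jL).$$
As $-L$ is $\gamma$-ample, $\mathcal R^-$ is finitely generated, with $\operatorname{Proj}\mathcal R^-=Y$.

By flatness, the completed local ring of $X$ at $Q$ is
$$T=O[[a,b,c]]/(\Phi),\qquad \Phi\equiv ab-c^2 \bmod \mathfrak m_O.$$
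It is a normal domain, by excellence. Put $u=a+b$. By Weierstrass preparation, $T$ is generated over $O[[u,c]]$ by $a$, subject to an equation $a^2+\alpha a+\beta=0$ with $\alpha\equiv-u \bmod \mathfrak m_O$. So it has the involution
$$\iota\colon a\mapsto-\alpha-a,$$
which is nontrivial even in characteristic 2.

For any Weil divisor $W$ on $\operatorname{Spec}T$, the sum $W+\iota W$ is pulled back from the factorial ring $O[[u,c]]$. Thus $\iota$ acts as $-1$ on the class group of $T$. It therefore gives a graded isomorphism, semilinear over $T$,
$$\mathcal R^-\otimes T\ \cong\ \mathcal R^+\otimes T.\tag{5.1}$$

So $\mathcal R^+$ is generated in bounded degree at $Q$. At every other closed point of $X$ it is generated in degree 1. Hence it is finitely generated, and $Y^+=\operatorname{Proj}\mathcal R^+$ is projective over $O$. By (5.1), the pullbacks of $Y^+$ and $Y$ to $\operatorname{Spec}T$ are isomorphic as $O$-schemes. It follows that $Y^+$ is smooth over $O$ and that $Y^+\to X$ is small. The birational transform $L^+$ of $L$ has degree $-L\Gamma$ on the curve over $Q$.

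**Step 5.** *The flops terminate.*

The schemes $Y$ and $Y^+$ are isomorphic in codimension 1, near $D$, and on the generic fibre. So $R(V^+,L^+)=R(V,L)$, and the conclusion of Step 2 still holds.

The closed fibre of $Y^+$ is the minimal resolution of that of $X$, so we identify it with $S$. In particular, $Y^+$ satisfies the assumptions of the proposition. The bundles $L^+|_S$ and $L|_S$ agree outside $\Gamma$, so they differ by a multiple of $\Gamma$. Comparing degrees on $\Gamma$ gives
$$L^+|_S=L|_S+(L\Gamma)\Gamma.$$
This is the reflection in $\Gamma$. Since $L\Gamma<0$, it strictly lowers the degree with respect to a fixed ample divisor on $S$. The orbit of $L|_S$ under the reflection group is finite. So after finitely many flops no root has negative degree, and Step 1 applies. Q.E.D.

This completes the proofs of Theorems 1.1 and 1.2.

## 6 Final remarks

The Markov constant was used by Beineke, Brüstle and Hille [BBH] to decide which quivers with three vertices have an acyclic seed; Akagi [A] treats skew-symmetrizable matrices. For that question the critical value is $C=4$. For finite generation it is $C=0$.

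Matherne and Muller [MM] give presentations of the coefficient-free upper cluster algebras of the quivers $(a,a,a)$ for $a\ge2$ and $(2,3,3)$, and of the Markov quiver $(2,2,2)$ with principal coefficients. These fall under parts 1 and 2 of Theorem 1.1. Speyer's example [S] is $(3,3,3)$ with nontorsion period, and the second half of 4.2 is a geometric form of his argument. Gross, Hacking and Keel ([GHK], Section 6) extend it to surfaces whose boundary is a cycle of $-2$-curves. The description of upper cluster algebras by blown-up toric varieties, with the coefficients appearing as periods, is also theirs, and Section 3 adapts it to our situation.

The other ingredients have the following sources. The failure of finite generation in 4.1 is the phenomenon found by Zariski [Z], and the bounded multiplicity argument goes back to Zariski and Wilson [W]. Lemma 3.5(a) is Ramanujam's lemma [R], and Lemma 2.1 is a variant of a result of Onoda [O]. The construction of a flop from a covering involution is Kollár's [K]. The action of flops by reflections in families of surfaces appears in Burns and Rapoport [BR], and in Liedtke and Matsumoto [LM] in mixed characteristic.

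The last assertion of Corollary 1.3 does not extend to rank 4, as follows already from Speyer's example. Add a fourth vertex to the quiver $(3,3,3)$, with a single arrow $4\to1$. The exchange matrix is nonsingular, so the upper cluster algebra equals the upper bound ([BFZ], Corollary 1.9). Inverting $x_4$ removes the fourth divisibility condition. What remains is the rank 3 algebra over $\mathbb Z[x_4^{\pm1}]$ with $C=0$ and $q=x_4$, which is not finitely generated.

We do not address Problem 1.27 in higher rank, or for sign-skew-symmetric matrices that are not skew-symmetrizable. A cyclic $3\times3$ matrix of the latter kind is nonsingular, so the grading on which our proof depends does not exist.
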